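\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}\enspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title[Nonexistence without vertical viscosity]
{Nonexistence and loss of compactness for compressible Navier--Stokes flows with horizontal shear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

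\begin{document}

\begin{abstract}
We show that Lions' existence theorem for the compressible Navier--Stokes equations is false when the shear viscosity acts only horizontally. On the three-dimensional torus, for every $\gamma>1$, we find smooth data arbitrarily close to equilibrium and a force arbitrarily small in $L^1_tL^\infty_x$ for which no global finite energy weak solution has density in $C_tL^1_x$. The obstruction is a smooth solution that mixes its own density to infinitely fine scales in finite time, while all unknowns stay uniformly close to equilibrium. The same singularity forms in the Navier--Stokes--Fourier system with full heat conduction and no heat source. We also show that weakening the notion of solution does not restore weak stability. There are smooth solutions of constant density, starting from rest, whose forces converge strongly and whose weak limit is not a solution. This second example also applies to the incompressible equations with horizontal viscosity.
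\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The model and the missing derivative}

Let $\T=\R/2\pi\mathbb Z$, $\nabla_h=(\pa_1,\pa_2)$ and $\Delta_h=\pa_1^2+\pa_2^2$. On $\T^3$ we consider
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\pa_t\rho+\Div(\rho u)=0,\\
&\pa_t(\rho u)+\Div(\rho u\otimes u)+\nabla p=\cL u+\rho f,
\qquad \cL u=\mu\Delta_hu+\nu\nabla\Div u,
\end{aligned}\right.
\end{equation}
with constants $\mu>0$ and $\nu=\lambda+\mu>0$. The viscous dissipation is
\[
Q(u)=\mu|\nabla_hu|^2+\nu(\Div u)^2 .
\]
We close the system either by the barotropic law
\begin{equation}\label{eq:baro}
p=\rho^\gamma,\qquad\gamma>1,
\end{equation}
or by the ideal-gas Navier--Stokes--Fourier equations
\begin{equation}\label{eq:nsf}
p=R\rho\theta,\qquad
c_v\rho(\pa_t\theta+u\cdot\nabla\theta)+p\Div u=Q(u)+\kappa\Delta\theta,
\end{equation}
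with constants $R,c_v,\kappa>0$. In the case \eqref{eq:baro} we put $\theta\equiv1$. The equilibrium is normalized to $(\rho,u,\theta)=(1,0,1)$.

The dissipation controls every entry of $\nabla u$ except $\pa_3u_1$ and $\pa_3u_2$. Feng, Hong, Wang and Wu \cite{FHWW1,FHWW2} proved that this suffices for global stability of small smooth perturbations. The basic remaining question is whether it also suffices for a theory at the level of the energy, like that of Lions and Feireisl. That theory has two parts: existence of global weak solutions, and stability of the equations under weak limits. We prove that both fail for \eqref{eq:main}.

\subsection{Related work}

For isotropic viscosity, Lions \cite[Chapters 5 and 7]{Lions} constructed global finite energy weak solutions for $\gamma\ge9/5$. His theory admits forces in $L^1_tL^{2\gamma/(\gamma-1)}_x$, and it gives both continuity and compactness of the density in $C([0,T];L^1)$. The range of exponents was extended to $\gamma>3/2$ by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}; see \cite{HPZ} for a recent further extension.

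Bresch and Jabin \cite{BJ} obtained global weak solutions for anisotropic viscosity, with $\gamma$ large and the anisotropy restricted. Bresch and Burtea treated the quasi-stationary problem \cite{BB1} and Hoff-type solutions \cite{BB2}. Kreml, Ne\v casov\'a and Tang \cite{KNT} constructed generalized solutions that carry a Reynolds defect.

For zero vertical shear viscosity, the global results known to us are perturbative. On $\R^3$ and without force, \cite{FHWW1} treats the barotropic system and \cite{FHWW2} treats \eqref{eq:nsf} in $H^2$. Gao, Peng, Wu and Yao \cite{GPWY} justify the vanishing vertical viscosity limit for regular solutions in a half-space.

The incompressible counterpart
\begin{equation}\label{eq:ans}
\pa_tu+u\cdot\nabla u+\nabla p=\mu\Delta_hu+f,\qquad\Div u=0,
\end{equation}
was studied by Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}. Its energy gives no vertical compactness, and the existence of Leray solutions is recorded as open in \cite{GY,LZZ}; see \cite{DW} for rigidity results in two dimensions. One may hope that vertical compactness is at least propagated from the data, as density compactness is in Lions' theory. Theorem~\ref{thm:stress} shows that it is not.

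Finite-time mixing of a passive scalar goes back to Aizenman \cite{Aiz} and Depauw \cite{Dep}. Alternating sine shears were used by Pierrehumbert \cite{Pie}, and alternating shears of rapidly increasing frequency by Drivas, Elgindi, Iyer and Jeong \cite{DEIJ}. Bru\`e and De Lellis \cite{BDL} embedded passive mixing in the forced Navier--Stokes equations. We borrow these ideas. The new difficulties are that the mixed quantity determines the pressure and that the viscosity is fixed.

\subsection{Weak solutions and notation}

For $\varepsilon\ge0$, let \eqref{eq:main}$_\varepsilon$ denote \eqref{eq:main}--\eqref{eq:baro} with $\cL$ replaced by $\cL+\varepsilon\pa_3^2$. Put $P(\rho)=\rho^\gamma/(\gamma-1)$. A \emph{finite energy weak solution} on $[0,T]$ is a pair with $\rho\ge0$ and
\[
\rho\in L^\infty_tL^\gamma_x,\qquad u\in L^1_{t,x},\qquad
\sqrt\rho\,u\in L^\infty_tL^2_x,\qquad
\nabla_hu,\ \Div u,\ \sqrt\varepsilon\,\pa_3u\in L^2_{t,x},
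\]
which satisfies the equations and the initial conditions in the sense of distributions and obeys, for almost every $t$,
\begin{equation}\label{eq:energy}
\int\Big(\frac{\rho|u|^2}2+P(\rho)\Big)(t)
+\int_0^t\!\!\int\big(Q(u)+\varepsilon|\pa_3u|^2\big)
\le\int\Big(\frac{\rho_0|u_0|^2}2+P(\rho_0)\Big)+\int_0^t\!\!\int\rho f\cdot u .
\end{equation}
We call it a \emph{Lions solution} if moreover $\rho\in C([0,T];L^1)$. The solutions of \cite{Lions,FNP} have this property. When $u\in L^2_tH^1_x$, it follows from the renormalized continuity equation \cite{DL}.

We write $\|\cdot\|_r$ for the spatial $L^r$ norm. We fix a smooth nondecreasing function $\chi$ on $\R$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\subsection{Finite-time mixing and nonexistence}

\begin{theorem}[Finite-time mixing of the density]\label{thm:mix}
Assume \eqref{eq:baro} or \eqref{eq:nsf}, and let $0<\delta<1/4$ and $s\in\mathbb N$. There are a time $0<T_*\le\delta$, a force $f$ and a solution $(\rho,u,\theta)$ of \eqref{eq:main}, all smooth on $[0,T_*)\times\T^3$, with the following properties.
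\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The density has mean one, and the data and force are small:
\[
\|(\rho_0-1,u_0,\theta_0-1)\|_{H^s}+\int_0^{T_*}\|f(t)\|_\infty\dd t\le\delta .
\]
\item The solution stays near equilibrium:
\[
\sup_{t<T_*}\|(\rho-1,u,\theta-1)(t)\|_\infty
+\int_0^{T_*}\|(\nabla_hu,\Div u,\nabla\theta)(t)\|_\infty^2\dd t\le\delta .
\]
\item As $t\uparrow T_*$, the velocity tends to zero uniformly and $\rho(t)$ converges weakly to some $\rho_*$, but
\[
\lim_{t\uparrow T_*}\|\rho(t)-\rho_*\|_2\ge(1-\delta)\|\rho_0-1\|_2>0 .
\]
\end{enumerate}
\end{theorem}

Thus almost all of the initial density fluctuation escapes to infinite frequency at time $T_*$.

\begin{theorem}[Nonexistence of Lions solutions]\label{thm:non}
Let $\gamma>1$. Take the barotropic data and force of Theorem~\ref{thm:mix}, and extend $f$ by zero for $t\ge T_*$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
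\item The system \eqref{eq:main}--\eqref{eq:baro} has no Lions solution on $[0,T]$ for any $T\ge T_*$.
\item Let $(\rho_n,u_n)$ be Lions solutions of \eqref{eq:main}$_{\varepsilon_n}$ on $[0,T_*]$ with these data and this force, where $\varepsilon_n\to0$. Then no subsequence of $\rho_n$ converges in $C([0,T_*];L^1)$.
\end{enumerate}
\end{theorem}

No relation between $\mu$ and $\nu$ is assumed, so a large bulk viscosity does not help.

\subsection{Failure of weak stability}

One could respond to Theorem~\ref{thm:non} by giving up the time continuity of the density. The next result shows that the larger class is not closed, for a reason that does not involve the density.

\begin{theorem}[Creation of a Reynolds stress]\label{thm:stress}
Let $2\le r<\infty$. There are $T>0$ and smooth fields $u_n,f_n$ on $[0,T]\times\T^3$ with
\[
\pa_tu_n+u_n\cdot\nabla u_n-\mu\Delta_hu_n=f_n,\qquad\Div u_n=0,\qquad u_n(0)=0,
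\]
such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $f_n\to f$ strongly in $C([0,T];L^r)$;
\item $u_n$ and $\nabla_hu_n$ are bounded in $L^\infty(0,T;L^r)$, and $u_n$ converges weakly to some $\bar u$;
\item for $t>0$, the fields $\bar u$ and $f$ are smooth and
\[
\pa_t\bar u+\bar u\cdot\nabla\bar u-\mu\Delta_h\bar u+(\pa_1\cR)e_1=f,
\]
where $\cR\ge0$ is smooth and $\pa_1\pa_3\cR(t)\not\equiv0$ for every $t\in(0,T]$.
\end{enumerate}
Hence $(1,u_n)$ solves \eqref{eq:main}--\eqref{eq:baro} and $u_n$ solves \eqref{eq:ans}, while the limit solves neither system on any time interval.
\end{theorem}

The same holds with vertical viscosities $\varepsilon_n>0$ that tend to zero fast enough, since $\varepsilon_n\pa_3^2u_n$ can then be absorbed into $f_n$. In the shear examples of DiPerna and Majda \cite{DM}, oscillations are present in the initial data. Here they are created from rest.

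We stress the limits of these results. The forces are unbounded near one time, and we prove nothing about the unforced equations. Theorem~\ref{thm:non} does not exclude a distributional continuation whose density is discontinuous in $L^1$ at $T_*$. Theorem~\ref{thm:stress} disproves weak stability for \eqref{eq:ans}, but it does not decide whether Leray solutions exist.

\subsection{Main difficulties and proof ideas}

\paragraph{The density is not passive.}
A density oscillating at frequency $N$ has a pressure gradient of order $N$, which is too large to be put into the force. We let the viscous stress balance it instead. The velocity is $u=b+w$, where $b$ is a prescribed shear and $w$ is the gradient field for which $\cL w$ equals the high-frequency part of the pressure gradient. This is a frequency-truncated form of the effective flux and effective velocity of \cite{Hoff,Lions,Haspot}.

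The truncation has to meet two opposite requirements. The discarded pressure gradient goes into the force and must be integrable in time. The retained field $w$ must be too weak to carry fluid across the thin layers of the shear.

\paragraph{The two shears have different costs.}
Mixing requires shears in two directions. A shear $b_1(x_3)$ is not seen by $\cL$ and can have very large strain. A shear $b_3(x_1)$ is resisted by $\mu\Delta_h$ and must have very small strain. Only the product of the two strains has to be large. In a cycle with large parameter $\Lambda$, we use the strains $\Lambda^{-46}$ and $\Lambda^{47}$.

\paragraph{Amplifying an oscillation from a thin layer.}
For Theorem~\ref{thm:stress}, a wave is inserted in a very thin layer, where it costs almost no force. A straining flow then thickens the layer. Horizontal diffusion would spread the wave out of the region where the strain is linear. We confine it by a vertical velocity of the size of one wavelength, which acts on the wave amplitude as an imaginary potential.

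\paragraph{Organization of the paper.}
Section~\ref{sec:tools} contains three preparatory lemmas. Section~\ref{sec:cascade} proves Theorems~\ref{thm:mix} and~\ref{thm:non}, and Section~\ref{sec:stress} proves Theorem~\ref{thm:stress}. Appendix~\ref{app:ws} gives the weak--strong estimate used for Theorem~\ref{thm:non}.

\section{Pressure relaxation, shears, and the auxiliary system}\label{sec:tools}

All the solutions we construct are independent of $x_2$ and have $u_2=0$. In Sections~\ref{sec:tools}--\ref{sec:stress} we therefore work on $\T^2$, with variables $(x,z)=(x_1,x_3)$ and unit vectors $e_x,e_z$.

\subsection{The relaxation operator}

For $0<\ell\le1$, define
\[
\cK_\ell=\nabla(\mu\pa_x^2+\nu\Delta)^{-1}(1-e^{\ell^2\Delta}).
\]
Since $\cL\nabla=\nabla(\mu\pa_x^2+\nu\Delta)$, we have
\begin{equation}\label{eq:LK}
\cL\cK_\ell g=\nabla g-\nabla e^{\ell^2\Delta}g .
\end{equation}

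\begin{lemma}[Multiplier estimates]\label{lem:K}
Uniformly in $0<\ell\le1$ and $A\ge2$,
\begin{align}
\ell^{-1}\|\cK_\ell g\|_\infty+\|\pa_\ell\cK_\ell g\|_\infty&\le C\|g\|_\infty,\label{eq:K1}\\
\|\nabla\cK_\ell g\|_\infty&\le C\big(\|g\|_\infty\log A+A^{-1}\|\nabla g\|_4\big),\label{eq:K2}\\
\|\cK_\ell g\|_\infty+\|\nabla\cK_\ell g\|_4&\le C\|g\|_4 .\label{eq:K3}
\end{align}
\end{lemma}

\begin{proof}
The symbol of $\mathcal A=-\Delta(\mu\pa_x^2+\nu\Delta)^{-1}$ is homogeneous of degree zero and smooth away from the origin, and
\[
\cK_\ell=\int_0^{\ell^2}\nabla\mathcal A e^{s\Delta}\dd s .
\]
On $\R^2$, the kernel of $\nabla^j\mathcal Ae^{\Delta}$ is smooth and decays like the distance to the power $-2-j$. It is therefore integrable for $j=1,2$. By scaling and periodization, $\nabla^j\mathcal Ae^{s\Delta}$ has norm at most $Cs^{-j/2}$ on $L^\infty(\T^2)$. The case $j=1$ gives \eqref{eq:K1}.

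For $s\le1$ we also have $\|e^{s\Delta/2}\nabla g\|_\infty\le Cs^{-1/4}\|\nabla g\|_4$. Hence
\[
\|\nabla^2\mathcal Ae^{s\Delta}g\|_\infty\le C\min\{s^{-1}\|g\|_\infty,\ s^{-3/4}\|\nabla g\|_4\}.
\]
Splitting the integral at $s=A^{-4}$ gives \eqref{eq:K2}. Estimate \eqref{eq:K3} follows from the $L^4$ boundedness of $\nabla^2(\mu\pa_x^2+\nu\Delta)^{-1}$ and from Morrey's inequality, since $\cK_\ell g$ has mean zero.
\end{proof}

\subsection{Frequency transfer by one shear}

Let $H^x_N$ and $H^z_N$ be the Fourier projections onto $\{|\xi_x|\ge N\}$ and $\{|\xi_z|\ge N\}$.

\begin{lemma}[One shear]\label{lem:shear}
Let $\eta,\sigma,N>0$, $0<\beta<1$ and $m\in\mathbb N$. Suppose that $g$ is smooth and
\[
\|g\|_\infty\le2\eta,\qquad\|\pa_xg\|_2\le\eta\beta^2\sigma N,\qquad m\le\beta^3\sigma N .
\]
Then $g^+(x,z)=g(x,z-\sigma m^{-1}\sin mx)$ satisfies
\[
\|H^x_{\beta^2\sigma N}\,g^+\|_2\ge\|H^z_Ng\|_2-C\eta\beta^{1/2},
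\]
with an absolute constant $C$. The same holds with $x$ and $z$ interchanged.
\end{lemma}

\begin{proof}
Put $K=\beta^2\sigma N$. The shear is an isometry of $L^2$ and commutes with $H^z_N$, so
\[
\|H^x_Kg^+\|_2\ge\|H^x_KH^z_Ng^+\|_2\ge\|H^z_Ng\|_2-\|(1-H^x_K)H^z_Ng^+\|_2 .
\]
We estimate the last term. If $g_\zeta(x)$ are the Fourier coefficients of $g$ in $z$, then those of $g^+$ are
\[
g^+_\zeta=g_\zeta\exp(-i\zeta\sigma m^{-1}\sin mx).
\]
Let $\psi(x)=\chi(\beta^{-1}|\cos mx|-1)$. This function vanishes where $|\cos mx|\le\beta$, equals one outside a set of measure $C\beta$, and satisfies $|\psi'|\le Cm/\beta$.

Let $|\zeta|\ge N$, and let $\phi(x)$ be a trigonometric polynomial of degree less than $K$ with $\|\phi\|_{L^2(\T)}=1$. Integration by parts gives
\[
\Big|\int\psi g^+_\zeta\bar\phi\dd x\Big|
\le\frac1{\sigma N}\int\Big|\pa_x\Big(\frac{\psi g_\zeta\bar\phi}{\cos mx}\Big)\Big|\dd x
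\le\frac C{\beta\sigma N}\Big(\|g_\zeta'\|_{L^2(\T)}+\Big(K+\frac m\beta\Big)\|g_\zeta\|_{L^2(\T)}\Big).
\]
The contribution of $1-\psi$ is at most $\|(1-\psi)g_\zeta\|_{L^2(\T)}$. Take the supremum over $\phi$ and then the square sum over $\zeta$. The hypotheses yield
\[
\|(1-H^x_K)H^z_Ng^+\|_2\le C\|(1-\psi)g\|_2+C\eta\beta\le C\eta\beta^{1/2}.\qedhere
\]
\end{proof}

\subsection{The auxiliary system}

Write $q=\rho-1$ and $\tau=\theta-1$, and set
\[
\Pi=p(\rho,\theta)-p(1,\theta).
\]
Thus $\Pi=\rho^\gamma-1$ in the case \eqref{eq:baro}, and $\Pi=R\theta q$ in the case \eqref{eq:nsf}. Let $b$ be a smooth divergence-free field on $[0,T_*)\times\T^2$, and let $\ell:[0,T_*)\to(0,1]$ be smooth. The \emph{auxiliary system} consists of
\begin{equation}\label{eq:aux}
\pa_t\rho+\Div(\rho u)=0,\qquad u=b+w,\qquad w=\cK_{\ell(t)}\Pi,
\end{equation}
together with the temperature equation in the case \eqref{eq:nsf}. The momentum equation will be used afterwards to define $f$.

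\begin{lemma}[Local existence and continuation]\label{lem:local}
Smooth positive data $(\rho_0,\theta_0)$ generate a unique local smooth solution of the auxiliary system. A solution on $[0,T')$, with $T'<T_*$, extends smoothly beyond $T'$ if
\[
\tfrac12\le\rho,\theta\le2,\qquad\nabla u\in L^\infty(0,T';L^\infty),\qquad\nabla\theta\in L^2(0,T';L^\infty).
\]
\end{lemma}

\begin{proof}
This is the usual energy method for a transport equation coupled with a parabolic equation. We record why no derivative is lost. Let $s\ge3$. Since $\cK_\ell$ has order $-1$, Moser's composition estimate gives
\[
\|u\|_{H^{s+1}}\le C(1+\|(q,\tau)\|_{H^s}).
\]
The commutator estimate for the continuity equation gives
\[
\frac{\dd}{\dd t}\|q\|_{H^s}\le C\|\nabla u\|_\infty\|q\|_{H^s}+C(1+\|q\|_\infty)\|\nabla u\|_{H^s}.
\]
Divide the temperature equation by $\rho$, apply $\pa^{s-1}$, and test with $-\Delta\pa^{s-1}\tau$. By the Gagliardo--Nirenberg inequalities, the commutator with $\rho^{-1}$ is bounded in $L^2$ by
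\[
C\sum_{j=1}^{s-1}\|\nabla\tau\|_{H^s}^{1-j/s}\big(\|\nabla\tau\|_\infty\|q\|_{H^s}\big)^{j/s}.
\]
Young's inequality absorbs the first factor into the thermal dissipation. Under the stated bounds we obtain
\[
\frac{\dd}{\dd t}\|(q,\tau)\|_{H^s}^2\le C_s(1+\|\nabla\tau\|_\infty^2)(1+\|(q,\tau)\|_{H^s}^2).
\]
The difference of two velocities is bounded in $H^1$ by the $L^2$ difference of the pairs $(\rho,\theta)$. The standard linear iteration is therefore bounded in $H^s$ and contractive in $L^2$ for a short time. This gives existence and uniqueness. Gronwall's inequality, applied for every $s$, gives smoothness and the continuation statement.
\end{proof}

\section{The mixing cascade}\label{sec:cascade}

\subsection{Choice of scales}

We use a large number $\Lambda_0$ and a small number $\eta\in(0,1/8)$. In this section, $C$ depends only on the physical coefficients and on $\chi$. In particular, it does not depend on $\Lambda_0$, on $\eta$, or on the index $k$ below. Set
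\[
\Lambda_{k+1}=\Lambda_k^{1.01},\qquad T_k=\Lambda_k^{-52},\qquad
t_0=0,\qquad t_{k+1}=t_k+2T_k,\qquad T_*=\lim_{k\to\infty}t_k .
\]
For each fixed $a>0$, we have $\sum_{j\ge k}\Lambda_j^{-a}\le\frac32\Lambda_k^{-a}$ for all $k$ once $\Lambda_0$ is large.

On the cycle $I_k=[t_k,t_{k+1}]$ we write $\Lambda=\Lambda_k$. With $m_k=\lceil\Lambda^{25}\rceil$ and $n_k=\lceil\Lambda^{100}\rceil$, define on $I_k$
\begin{equation}\label{eq:b}
b=\frac1{T_k}\chi'\Big(\frac{t-t_k}{T_k}\Big)\Lambda^{-46}\frac{\sin m_kx}{m_k}\,e_z
+\frac1{T_k}\chi'\Big(\frac{t-t_k}{T_k}-1\Big)\Lambda^{47}\frac{\sin n_kz}{n_k}\,e_x .
\end{equation}
The first term acts on the first half of $I_k$ and the second on the second half. Hence $b$ is smooth on $[0,T_*)\times\T^2$, $\Div b=0$, and $b\cdot\nabla b=0$. On $I_k$,
\begin{equation}\label{eq:bbounds}
|b|\le C\Lambda^{-1},\quad|\pa_xb|\le C\Lambda^6,\quad|\pa_x^2b|\le C\Lambda^{31},\quad
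|\pa_tb|\le C\Lambda^{51},\quad|\nabla b|\le C\Lambda^{99}.
\end{equation}
We take $\ell(t)=(T_*-t)^{25/26}$. Since $T_{k+1}\le T_*-t\le3T_k$ on $I_k$, we have there
\begin{equation}\label{eq:ell}
\Lambda^{-50.5}\le\ell\le3\Lambda^{-50},\qquad|\ell'|\le\Lambda^3 .
\end{equation}
The initial data are
\begin{equation}\label{eq:data}
\rho_0=1+\eta\cos n_0z,\qquad\theta_0=1 .
\end{equation}

\subsection{Upper bounds}

\begin{proposition}[Bounds up to the mixing time]\label{prop:upper}
There are $\Lambda_*,\eta_*>0$ such that, for all $\Lambda_0\ge\Lambda_*$ and $0<\eta\le\eta_*$, the auxiliary system with data \eqref{eq:data} has a smooth solution on $[0,T_*)$. It satisfies $\|q\|_\infty\le2\eta$ and
\begin{equation}\label{eq:tau}
\|\pa_t\tau\|_{L^4_tL^4}+\|\tau\|_{L^4_tW^{2,4}}+\|\tau\|_{L^\infty_tW^{1,4}}\le C\Lambda_0^{-1}.
\end{equation}
On $I_k$,
\begin{equation}\label{eq:w}
\|w\|_\infty\le C\eta\Lambda^{-50},\qquad
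\|\nabla w\|_\infty\le C\eta\log\Lambda,\qquad
\|\nabla q\|_4\le C\eta\Lambda^{101.1}.
\end{equation}
Moreover,
\begin{gather}
\|\pa_xq(t_k)\|_4\le\eta\Lambda^{53.6},\qquad\|\pa_zq(t_k)\|_4\le\eta\Lambda^{100.1},\label{eq:ind}\\
\|\pa_zq(t_k+T_k)\|_4\le C\eta\Lambda^{100.1}.\label{eq:mid}
\end{gather}
\end{proposition}

\begin{proof}
Consider an interval $[0,t']$ of existence on which
\begin{equation}\label{eq:boot}
\|q\|_\infty\le2\eta,\qquad\|\tau\|_\infty+\|\nabla\tau\|_4\le\tfrac12,\qquad
\|\nabla q\|_4\le\eta\Lambda_k^{102}\ \text{ on each }I_k\cap[0,t'].
\end{equation}
These inequalities are strict at $t=0$. We prove the asserted bounds up to time $t'$ and show that \eqref{eq:boot} remains strict.

\smallskip\noindent\emph{Step 1. Velocity and density.}
By \eqref{eq:boot},
\begin{equation}\label{eq:Pi}
\|\Pi\|_\infty\le C\eta,\qquad\|\nabla\Pi\|_4\le C(\|\nabla q\|_4+\eta).
\end{equation}
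The first bound in \eqref{eq:w} follows from \eqref{eq:K1} and \eqref{eq:ell}. The second follows from \eqref{eq:K2} with $A=\Lambda^{102}$. Along particle paths, $(\pa_t+u\cdot\nabla)q=-\rho\Div w$. Therefore, for large $\Lambda_0$,
\[
\|q(t)\|_\infty\le\eta+C\eta\sum_kT_k\log\Lambda_k\le\tfrac32\eta .
\]

\smallskip\noindent\emph{Step 2. Temperature.}
In the barotropic case $\tau=0$. In the case \eqref{eq:nsf}, we have $\tau(0)=0$ and
\[
c_v\pa_t\tau-\kappa\Delta\tau=-c_vq\,\pa_t\tau-c_v\rho u\cdot\nabla\tau+Q(u)-R\rho\theta\Div w .
\]
Maximal $L^4$ regularity for the heat equation \cite[Chapter IV]{LSU} bounds the left side of \eqref{eq:tau}, taken over $[0,t']$, by $C$ times the $L^4_tL^4$ norm of this right side. The constant is uniform for $t'\le1$.

Since $|q|\le2\eta$ and $|u|\le C\Lambda_0^{-1}$, the first two terms are absorbed. The last two terms do not contain $\pa_zb$. By \eqref{eq:bbounds} and Step~1, they are bounded by $C\Lambda^{12}$ on $I_k$. Their $L^4_tL^4$ norm is thus at most
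\[
C\Big(\sum_k\Lambda_k^{48-52}\Big)^{1/4}\le C\Lambda_0^{-1}.
\]
This proves \eqref{eq:tau} and improves the second inequality in \eqref{eq:boot}.

\smallskip\noindent\emph{Step 3. Directional derivatives of the density.}
We argue by induction on $k$. The data \eqref{eq:data} satisfy \eqref{eq:ind} for $k=0$. Assume \eqref{eq:ind} at $t_k$, and put $X=\|\pa_xq\|_4$ and $Z=\|\pa_zq\|_4$. For $j\in\{x,z\}$,
\[
(\pa_t+u\cdot\nabla)\pa_jq=-\pa_jb\cdot\nabla q-\pa_jw\cdot\nabla q-\pa_jq\Div w-\rho\,\pa_j\Div w .
\]
By \eqref{eq:K3} and \eqref{eq:Pi}, $\|\nabla\Div w\|_4\le C(X+Z+\eta)$. The vector $\pa_xb$ is parallel to $e_z$, and $\pa_zb$ is parallel to $e_x$. The $L^4$ estimates therefore read
\[
\begin{aligned}
X'&\le\|\pa_xb\|_\infty Z+C(X+Z+\eta)\log\Lambda,\\
Z'&\le\|\pa_zb\|_\infty X+C(X+Z+\eta)\log\Lambda .
\end{aligned}
\]
Let $Y=X+\varsigma Z+\eta$, where $\varsigma=\Lambda^{-46}$ on the first half of $I_k$ and $\varsigma=\Lambda^{-47}$ on the second half. By \eqref{eq:b}, on each half,
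\[
Y'\le\big(CT_k^{-1}+C\Lambda^{47}\log\Lambda\big)Y\le CT_k^{-1}Y .
\]
The function $Y$ does not increase when $\varsigma$ changes, and $Y(t_k)\le3\eta\Lambda^{54.1}$. Hence
\[
Y\le C\eta\Lambda^{54.1}\qquad\text{on }I_k\cap[0,t'].
\]
This gives \eqref{eq:mid} and the last bound in \eqref{eq:w}, and it improves the last inequality in \eqref{eq:boot}. At the end of the cycle,
\[
\begin{aligned}
X&\le C\eta\Lambda^{54.1}\le\eta\Lambda^{54.136}=\eta\Lambda_{k+1}^{53.6},\\
Z&\le C\eta\Lambda^{101.1}\le\eta\Lambda^{101.101}=\eta\Lambda_{k+1}^{100.1}.
\end{aligned}
\]
This is \eqref{eq:ind} at $t_{k+1}$.

By continuity, \eqref{eq:boot} holds on the whole interval of existence. The bounds just proved verify the continuation criterion of Lemma~\ref{lem:local} at every $T'<T_*$. The solution therefore exists on $[0,T_*)$.
\end{proof}

\subsection{Escape to infinite frequency}

\begin{proposition}[Persistence of the high frequencies]\label{prop:lower}
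Let $N_k=\Lambda_k^{99.9}$. If $\Lambda_0$ is large, then for every $k$,
\[
\|H^z_{N_k}q(t_k)\|_2\ge\big(1-C\Lambda_0^{-1/8000}\big)\|q(0)\|_2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Comparison with pure shear.}
On either half of $I_k$, let $\tilde q$ solve $\pa_t\tilde q+b\cdot\nabla\tilde q=0$ and agree with $q$ at the left endpoint. Then
\[
(\pa_t+b\cdot\nabla)(q-\tilde q)=-w\cdot\nabla q-\rho\Div w .
\]
Since $\Div b=0$, the bounds \eqref{eq:w} give
\begin{equation}\label{eq:compare}
\|q-\tilde q\|_2\le C\eta\Lambda^{-52}\big(\Lambda^{-50}\Lambda^{101.1}+\log\Lambda\big)\le C\eta\Lambda^{-0.9}.
\end{equation}
At the right endpoint, $\tilde q$ is a sheared function of the form in Lemma~\ref{lem:shear}.

\smallskip\noindent\emph{Step 2. The first half of the cycle.}
Put $\beta=\Lambda^{-1/4000}$. Apply Lemma~\ref{lem:shear} with $g=q(t_k)$, $\sigma=\Lambda^{-46}$, $m=m_k$ and $N=N_k$. Here $\sigma N=\Lambda^{53.9}$, so its hypotheses follow from \eqref{eq:ind} and $m_k\le2\Lambda^{25}$. With $K=\beta^2\Lambda^{53.9}$, the lemma and \eqref{eq:compare} give
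\[
\|H^x_Kq(t_k+T_k)\|_2\ge\|H^z_{N_k}q(t_k)\|_2-C\eta\beta^{1/2}.
\]

\smallskip\noindent\emph{Step 3. The second half of the cycle.}
Apply the lemma with $x$ and $z$ interchanged, and with $g=q(t_k+T_k)$, $\sigma=\Lambda^{47}$, $m=n_k$ and $N=K$. Now
\[
\beta^2\sigma K=\Lambda^{100.899}=N_{k+1},
\]
so the hypotheses follow from \eqref{eq:mid} and $n_k\le2\Lambda^{100}$. Using \eqref{eq:compare} and Step~2, we obtain
\[
\|H^z_{N_{k+1}}q(t_{k+1})\|_2\ge\|H^z_{N_k}q(t_k)\|_2-C\eta\Lambda_k^{-1/8000}.
\]
Sum over the cycles. Since $H^z_{N_0}q(0)=q(0)$ and $\|q(0)\|_2=\sqrt2\,\pi\eta$, the result follows.
\end{proof}

\subsection{The force}

Define $f$ by the momentum equation. By \eqref{eq:LK}, $\cL b=\mu\pa_x^2b$, and $b\cdot\nabla b=0$, this means
\begin{equation}\label{eq:f}
f=\pa_tb+w\cdot\nabla b+\pa_tw+u\cdot\nabla w
+\rho^{-1}\big(\nabla e^{\ell^2\Delta}\Pi+\nabla p(1,\theta)-\mu\pa_x^2b\big).
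\end{equation}

\begin{lemma}[Size of the force]\label{lem:force}
We have $\int_0^{T_*}\|f\|_\infty\dd t\le C\Lambda_0^{-1}$.
\end{lemma}

\begin{proof}
Set $\Theta(t)=\|\pa_t\tau\|_4+\|\tau\|_{W^{2,4}}$. We claim that, on $I_k$,
\begin{equation}\label{eq:fbound}
\|f\|_\infty\le C\Lambda^{51}+C\Theta .
\end{equation}
The terms $\pa_tb$, $w\cdot\nabla b$, $u\cdot\nabla w$ and $\pa_x^2b$ satisfy this bound by \eqref{eq:bbounds} and \eqref{eq:w}. For the pressure terms,
\[
\|\nabla e^{\ell^2\Delta}\Pi\|_\infty\le C\ell^{-1}\le C\Lambda^{50.5},\qquad
\|\nabla p(1,\theta)\|_\infty\le C\Theta .
\]
It remains to estimate $\pa_tw$. The continuity equation gives $\pa_t\Pi=-\Div(\Pi u)+g$, where
\[
g=(\Pi-\rho\,\pa_\rho\Pi)\Div w+\pa_\theta\Pi\,(\pa_t\tau+u\cdot\nabla\tau),
\qquad\|g\|_4\le C(\log\Lambda+\Theta).
\]
Hence
\[
\pa_tw=\ell'\,\pa_\ell\cK_\ell\Pi-\cK_\ell\Div(\Pi u)+\cK_\ell g .
\]
The first term is at most $C\Lambda^3$ by \eqref{eq:K1} and \eqref{eq:ell}. Since $\|\Pi u\|_\infty\le C$ and $\|\nabla(\Pi u)\|_4\le C\Lambda^{102}$, the second is at most $C\log\Lambda$ by \eqref{eq:K2}. The third is at most $C\|g\|_4$ by \eqref{eq:K3}. This proves \eqref{eq:fbound}. The lemma follows from $|I_k|=2\Lambda_k^{-52}$ and \eqref{eq:tau}.
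\end{proof}

\subsection{Completion of the proofs of Theorems~\ref{thm:mix} and~\ref{thm:non}}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
The solution of Proposition~\ref{prop:upper}, with the force \eqref{eq:f}, solves \eqref{eq:main} with the chosen closure and is smooth on $[0,T_*)$. By \eqref{eq:bbounds}, \eqref{eq:tau} and \eqref{eq:w}, the left side of (ii) is at most $C(\eta+\Lambda_0^{-1})$.

All the estimates above are uniform in $\eta\le\eta_*$. We first choose $\Lambda_0$ so large that $T_*$, the force norm in Lemma~\ref{lem:force}, the term $C\Lambda_0^{-1}$ and the relative loss in Proposition~\ref{prop:lower} are all at most $\delta/2$. The initial velocity is $\cK_{\ell(0)}\Pi(0)$, so the $H^s$ norm in (i) is at most $C(s,\Lambda_0)\eta$. Choosing $\eta$ small gives (i) and (ii).

For (iii), note that $\|u\|_\infty\le C\Lambda_k^{-1}$ on $I_k$. Since $\rho$ and $\rho u$ are bounded, the continuity equation shows that $\rho(t)$ has a weak limit $\rho_*$ in $L^2$. The derivative
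\[
\frac{\dd}{\dd t}\|\rho\|_2^2=-\int\rho^2\Div w
\]
is integrable on $[0,T_*)$. Hence $\|\rho(t)-\rho_*\|_2$ has a limit. Finally,
\[
\|\rho(t_k)-\rho_*\|_2\ge\|H^z_{N_k}q(t_k)\|_2-\|H^z_{N_k}\rho_*\|_2 .
\]
The last term tends to zero, and Proposition~\ref{prop:lower} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let $\varrho$ be the density of Theorem~\ref{thm:mix}. It is bounded and has no limit in $L^2$ as $t\uparrow T_*$, so it has no limit in $L^1$.

By Lemma~\ref{lem:ws} with $\varepsilon=0$, the density of any Lions solution agrees with $\varrho$ on $[0,T_*)$. It cannot then be continuous in $L^1$ at $T_*$. This proves (i). By the same lemma, any limit of the densities $\rho_n$ in $C([0,T_*];L^1)$ would agree with $\varrho$ on $[0,T_*)$. This proves (ii).
\end{proof}

\section{Creation of a Reynolds stress}\label{sec:stress}

Replacing $u(t)$ by $\mu u(\mu t)$ reduces Theorem~\ref{thm:stress} to the case $\mu=1$. We fix $r$, put $\omega=1/(4r)$, and write
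\[
F[u]=\pa_tu+u\cdot\nabla u-\pa_x^2u .
\]
In this section, constants may depend on $r$.

\subsection{A compactly supported profile}

\begin{lemma}[Confinement by an imaginary potential]\label{lem:profile}
There are $L\ge1$, a nonzero $G\in C^\infty(\R;\mathbb C)$ supported in $[-L,L]$, and a real function $\Phi\in C^\infty(-L,L)$ such that
\begin{equation}\label{eq:G}
G''+yG'+(1+\omega)G=i\Phi G\qquad\text{on }(-L,L).
\end{equation}
For each $n$, there is a real $\Phi_n\in C_c^\infty(-L,L)$ with $|(\Phi_n-\Phi)G|\le1/n$.
\end{lemma}

\begin{proof}
For $|y|<L$, let $g(y)=\exp\big(-(1-y^2/L^2)^{-1}\big)$. Then $-yg'\ge0$ and $g''\ge-CL^{-2}g$, with an absolute constant $C$. For large $L$, the rational function
\[
W=\omega+\frac{g''-yg'}{g}
\]
is therefore at least $\omega/2$ on $(-L,L)$. The function $M=e^{-y^2/2}g$ satisfies
\[
M''+yM'+(1+\omega)M=WM .
\]
Choose $\varphi$ with $\varphi'=\sqrt W$, and set
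\[
G=Me^{i\varphi},\qquad\Phi=\varphi''+(2M'/M+y)\varphi' .
\]
Substitution gives \eqref{eq:G}. Each derivative of $\varphi$ grows at most like a power of $(L-|y|)^{-1}$, while $M$ vanishes to infinite order at $\pm L$. Thus $G$ extends smoothly by zero, and $\Phi G\to0$ at $\pm L$. Cutting off $\Phi$ near the endpoints gives $\Phi_n$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:stress}}

\begin{proof}
\emph{Step 1. The straining flow and the amplitude.}
Identify $\T^2$ with $[-\pi,\pi)^2$ and let $T=1/L$. For $0<t\le T$, set
\[
J(t)=t^{-1}e^{-1/t}\le1,\qquad\alpha(t)=J'/J=t^{-2}-t^{-1}.
\]
Take $\psi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. With $\nabla^\perp=(\pa_z,-\pa_x)$, define
\[
\bar u=\nabla^\perp\big[-\alpha xz\,\psi(x)\psi(z/J)\big].
\]
In the core $\{|x|\le1,\ |z|\le J\}$ we have $\bar u=(-\alpha x,\alpha z)$, and so
\begin{equation}\label{eq:phase}
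(\pa_t+\bar u\cdot\nabla)(z/J)=0 .
\end{equation}
The amplitude $a(t,x)=t^{-1}e^{\omega/t}G(x/t)$ is supported in $|x|\le Lt\le1$. By \eqref{eq:G},
\begin{equation}\label{eq:amp}
\pa_ta-\alpha\pa_x(xa)-\pa_x^2a+it^{-2}\Phi(x/t)a=0,
\end{equation}
where $\Phi G$ is extended by zero. Fix a nonzero real $B\in C_c^\infty(-1,1)$, and put
\[
\cR=\tfrac12B(z/J)^2|a|^2,\qquad f=F[\bar u]+(\pa_x\cR)e_x .
\]
Then (iii) holds.

The functions $\bar u$, $\pa_x\bar u$, $\bar u\cdot\nabla\bar u$, $F[\bar u]$, $\pa_x\cR$, $B(z/J)a$ and $B(z/J)\pa_xa$ are supported in $|z|\le2J$. They are bounded by $Ct^{-C}e^{2\omega/t}$. For the convection term, this uses that the vertical component of $\bar u$ carries a factor $J$. Since $2\omega-1/r=-1/(2r)$, all their $L^r$ norms are at most
\begin{equation}\label{eq:flat}
Ct^{-C}e^{-1/(2rt)}.
\end{equation}
In particular, $f\in C([0,T];L^r)$ with $f(0)=0$.

\smallskip\noindent\emph{Step 2. The oscillating solutions.}
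Let $\chi_n(t)=\chi(2nt-1)$ and $a_n=\chi(nt-1)a$. Then $\chi_n=1$ on the support of $a_n$. For a large number $N$, put $E=e^{iNz/J}$ and
\[
u_n=\chi_n\bar u+v+ce_z,\qquad
v=\nabla^\perp\Big[\frac JN B(z/J)\im(a_nE)\Big],\qquad
c=\chi_n\frac JNt^{-2}\Phi_n(x/t).
\]
This field is smooth and divergence free, and it vanishes for $t\le1/(2n)$. The wave $v$ is supported in the core.

We compute $F[u_n]$ for fixed $n$ as $N\to\infty$. All error terms are uniform on $[0,T]\times\T^2$, and $B$ stands for $B(z/J)$. The components of $v$ satisfy
\[
\begin{gathered}
v^x=B\re(a_nE)+N^{-1}B'\im(a_nE),\qquad
v^z=-\frac JNB\im(\pa_xa_nE),\\
\pa_zv^x=-\frac NJB\im(a_nE)+O(1).
\end{gathered}
\]
By \eqref{eq:phase}, the operator $\pa_t+\bar u\cdot\nabla$ produces no factor $N$. The horizontal terms linear in $v$ are therefore
\[
(\pa_t+\bar u\cdot\nabla-\alpha-\pa_x^2+c\,\pa_z)v^x=B\re(d_nE)+O(N^{-1}),
\]
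where, by \eqref{eq:amp},
\[
\begin{aligned}
d_n&=\pa_ta_n-\alpha\pa_x(xa_n)-\pa_x^2a_n+it^{-2}\Phi_n(x/t)a_n\\
&=n\chi'(nt-1)a+it^{-2}(\Phi_n-\Phi)(x/t)\,a_n .
\end{aligned}
\]
As for the plane waves on linear flows in \cite{CC}, the self-interaction has no second harmonic at leading order:
\[
\begin{aligned}
v\cdot\nabla v^x
&=B^2\big[\re(a_nE)\re(\pa_xa_nE)+\im(a_nE)\im(\pa_xa_nE)\big]+O(N^{-1})\\
&=\tfrac12B^2\pa_x|a_n|^2+O(N^{-1}).
\end{aligned}
\]
The only other horizontal term involving $v$ or $c$ is $c\,\chi_n\pa_z\bar u^x=O(N^{-1})$. In the vertical component, every term involving $v$ or $c$ is $O(N^{-1})$. Indeed, $v^z$ and $c$ carry a factor $N^{-1}$, we have $\pa_zv^z=O(1)$, and both \eqref{eq:phase} and $\pa_x\bar u^z=0$ hold in the core. Thus
\begin{equation}\label{eq:fn}
f_n:=F[u_n]=F[\chi_n\bar u]+\big(\chi(nt-1)^2\pa_x\cR+B\re(d_nE)\big)e_x+O(N^{-1}).
\end{equation}

\smallskip\noindent\emph{Step 3. Passage to the limit.}
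Choose $N=N(n)$ so large that the following quantities are at most $1/n$ in the uniform norm:
\begin{itemize}
\item the error term in \eqref{eq:fn};
\item the stream function of $v$;
\item $c$, $v^z$, $v^x-B\re(a_nE)$, and their $x$-derivatives.
\end{itemize}
Then \eqref{eq:flat} gives the bounds in (ii), and $u_n\to\bar u$ in the sense of distributions.

Finally,
\[
|d_n|\le Ct^{-3}e^{\omega/t}\big(\mathbf 1_{\{t\le2/n\}}+n^{-1}\big).
\]
The time cutoffs differ from one only for $t\le2/n$, and their derivatives are bounded by $C/t$. By \eqref{eq:flat} and \eqref{eq:fn},
\[
\|f_n(t)-f(t)\|_r\le Ct^{-C}e^{-1/(2rt)}\big(\mathbf 1_{\{t\le2/n\}}+n^{-1}\big)+Cn^{-1}.
\]
The right side tends to zero uniformly in $t$. This proves (i).
\end{proof}

\appendix

\section{Weak--strong comparison without vertical viscosity}\label{app:ws}

We use the relative energy method of Feireisl, Jin and Novotn\'y \cite{FJN}. One term needs a different argument. On a horizontal plane that is nearly empty, neither the energy nor the dissipation controls the mean horizontal velocity.

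\begin{lemma}[Weak--strong estimate]\label{lem:ws}
Let $(\varrho,U)$ be a smooth solution of \eqref{eq:main}--\eqref{eq:baro} on $[0,T']\times\T^3$, where $\varrho$ has mean one and $3/4\le\varrho\le5/4$. Let $(\rho,u)$ be a finite energy weak solution of \eqref{eq:main}$_\varepsilon$, $\varepsilon\ge0$, with the same data and force. Put
\[
v=u-U,\qquad P(\rho|\varrho)=P(\rho)-P(\varrho)-P'(\varrho)(\rho-\varrho).
\]
Then, for almost every $t\le T'$,
\[
\cE(t):=\int\Big(\frac12\rho|v|^2+P(\rho|\varrho)\Big)\le C\varepsilon,
\]
where $C$ does not depend on $\varepsilon$ or on $(\rho,u)$.
\end{lemma}

\begin{proof}
\emph{Step 1. The relative energy inequality.}
Test the momentum equation with $U$ and the continuity equation with $|U|^2/2-P'(\varrho)$. Combine the results with \eqref{eq:energy} and with the equations for $(\varrho,U)$. This computation, as in \cite{FJN}, does not use coercivity of the viscosity. It gives
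\begin{equation}\label{eq:rel}
\begin{aligned}
\cE(t)+\int_0^t\!\!\int Q(v)\le\int_0^t\!\!\int\Big[&-\rho\,v\cdot(v\cdot\nabla)U-(\gamma-1)P(\rho|\varrho)\Div U\\
&+\varepsilon\big(\pa_3u\cdot\pa_3U-|\pa_3u|^2\big)+\Big(1-\frac\rho\varrho\Big)\cL U\cdot v\Big].
\end{aligned}
\end{equation}
The spatial integrals of the first three terms are bounded above by $C\cE+C\varepsilon$. With $D=\int Q(v)$, we claim that
\begin{equation}\label{eq:claim}
\int\Big(1-\frac\rho\varrho\Big)\cL U\cdot v\le C\cE+C\cE^{1/2}D^{1/2}.
\end{equation}
The lemma then follows from Young's and Gronwall's inequalities.

\smallskip\noindent\emph{Step 2. Reduction to the region of low density.}
We have
\[
P(\rho|\varrho)\ge C^{-1}\min\{|\rho-\varrho|^2,|\rho-\varrho|\}.
\]
Fix a time and let $A=\{\rho<1/2\}$. Let $S$ be the union of the planes $\T^2\times\{x_3\}$ of which $A$ occupies more than half. Then $|A|+|S|\le C\cE$.

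Outside $A$,
\[
|\rho-\varrho||v|\le\rho|v|^2+\frac{(\rho-\varrho)^2}{\rho}\le\rho|v|^2+CP(\rho|\varrho).
\]
On $A\cup S$ we use
\[
\rho|v|\le\rho|v|^2+\rho\le\rho|v|^2+C+CP(\rho|\varrho).
\]
Up to an error $C\cE$, the left side of \eqref{eq:claim} is therefore
\[
\int_{A\setminus S}\cL U\cdot v+\int_S(\cL U)_h\cdot v_h+\int_S(\cL U)_3v_3 .
\]

\smallskip\noindent\emph{Step 3. The three remaining integrals.}
On each plane outside $S$, we have $\rho\ge1/2$ on at least half of the area. The Poincar\'e inequality on $\T^2$ gives
\[
\|v\|_{L^2(\T^3\setminus S)}^2\le C(D+\cE).
\]
The first integral is thus at most $C|A|^{1/2}(D+\cE)^{1/2}$.

The field $(\cL U)_h=\mu\Delta_hU_h+\nu\nabla_h\Div U$ is a horizontal divergence, and $S$ is a union of whole planes. Horizontal integration by parts bounds the second integral by $C|S|^{1/2}D^{1/2}$.

For the third integral, $\pa_3v_3=\Div v-\pa_1v_1-\pa_2v_2$ gives $\|\nabla v_3\|_2^2\le CD$. Conservation of mass gives $\int_{\T^3\setminus A}\rho\ge|\T^3|/2$, and \eqref{eq:energy} bounds $\|\rho\|_\gamma$. Hence $|\T^3\setminus A|\ge C^{-1}$. The Poincar\'e inequality on $\T^3$ now gives $\|v_3\|_2^2\le C(D+\cE)$, so the third integral is at most $C|S|^{1/2}(D+\cE)^{1/2}$.

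Since $|A|+|S|\le C\cE$, these bounds prove \eqref{eq:claim}.
\end{proof}

\end{document}
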